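# The g-index of Young tableaux: Euler–Mahonian refinements and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Ma wrote the Eulerian, second-order Eulerian and André polynomials as sums of g-indices over standard Young tableaux. We prove $q$-analogues of all three formulas. The first two are cases of one theorem, which holds tableau by tableau and covers Stirling permutations of every multiset. We then prove a converse: among all positive tableau weights of a general product form, those satisfying an Eulerian recurrence form one two-parameter family and one exceptional one-parameter family. We also extend the Eulerian formula to $q$-hit numbers, and lift the tableau expansion of $(cD)^nc$ to Hall–Littlewood polynomials.

## 1. Introduction

Tableaux are drawn in English notation. For $T\in\mathrm{SYT}(n)$, let $\lambda=\lambda(T)$ be its shape and $\ell(T)$ its number of rows. Let $j_v$ be the column containing $v$, and let $T_{<v}$ be the subtableau of entries less than $v$. Han and Ma's *g-index* is

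$$g_T(v)=\begin{cases}\#\{\text{rows of }T_{<v}\text{ of length }j_v-1\},&j_v\ge2,\\ v-\ell(T_{<v}),&j_v=1,\end{cases}\qquad G_T=\prod_v g_T(v).$$

Put $[x]_q=(1-q^x)/(1-q)$, with $[x]_1=x$, and

$$G_T(q)=\prod_v[g_T(v)]_q,\qquad n(\lambda)=\sum_i(i-1)\lambda_i,$$

$$\iota(T)=\#\{u<v: u\text{ lies in a higher row than }v\}.$$

As in [HM], the last position of a word counts as a descent in $\operatorname{des}$. The major index $\operatorname{maj}$ is the usual one, the sum of the other descent positions.

### Previous results

Han and Ma [HM] proved that the Eulerian and second-order Eulerian polynomials are

$$A_n(x)=\sum_{T\in \mathrm{SYT}(n)}G_T\,x^{n+1-\ell(T)},\qquad C_n(x)=\sum_{T\in \mathrm{SYT}(n)}G_T\Big(\prod_i\lambda_i!\Big)x^{n+1-\ell(T)}.\tag{1}$$

They also showed that restricting the first sum to tableaux with at most two columns gives the André polynomial.

The strongest extension I know is due to Ma, Yeh and Yeh [MYY] and Ma, Liu, Yeh and Yeh [MLYY]. With $D=d/dx$ and $c_i=D^ic$, their box sorting algorithm gives

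$$(cD)^nc=\sum_{T\in \mathrm{SYT}(n)}G_T\,c^{\,n+1-\ell(T)}\prod_ic_{\lambda_i}.\tag{2}$$

They deduce tableau formulas for many Eulerian-type polynomials. All of these concern the case $q=1$.

Products of $q$-integers over tableaux occur separately in work on Jordan forms [Y], chromatic symmetric functions [GMRWW] and $q$-rook numbers [BB]. The telescoping of $q$-integers used below is familiar from that work. Kim, Lee and Yoo [KLY] refined the $q$-rook numbers by partitions and asked for a similar refinement of the $q$-hit numbers.

### The refinement

Let $\mathbf k=(k_1,\dots,k_n)$ be a sequence of positive integers. Put $K_v=k_1+\dots+k_v$ and $M=K_0+\dots+K_{n-1}$. Let $\mathfrak S_{\mathbf k}$ be the set of permutations of $\{1,\dots,K_n\}$ in which every letter other than $K_0+1,\dots,K_{n-1}+1$ lies to the right of all smaller letters. Thus $\mathfrak S_{(1,\dots,1)}=\mathfrak S_n$.

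Section 2 gives a descent-number-preserving bijection from $\mathfrak S_{\mathbf k}$ to the Stirling permutations of $\{1^{k_1},\dots,n^{k_n}\}$. Related poset models go back to Park [P].

Give a row $R$ of a tableau the *capacity* $1+\sum_{u\in R}(k_u-1)$. For each entry $v$ of $T$, define two numbers:

- $r_v$ is the total capacity of the rows of $T_{<v}$ above $v$.
- $g_v$ is the total capacity of the rows of $T_{<v}$ of length $j_v-1$ if $j_v\ge2$, and $g_v=g_T(v)$ if $j_v=1$.

**Theorem 1.** There is an explicit surjection $\tau:\mathfrak S_{\mathbf k}\to\mathrm{SYT}(n)$ such that $\operatorname{des}\pi=n+1-\ell(\tau(\pi))$ and, for every $T$,

$$\sum_{\tau(\pi)=T}q^{M-\operatorname{maj}\pi}=\prod_{v=1}^nq^{r_v}[g_v]_q.$$

To treat the André polynomials, recall the $q$-$\gamma$-coefficients of Han, Jouhet and Zeng [HJZ, Theorem 1]. They satisfy

$$\sum_{\pi\in\mathfrak S_n}x^{\operatorname{des}\pi}q^{\operatorname{maj}\pi}=\sum_ia_{n,i}(q)\,x^i(-xq^i;q)_{n+1-2i},$$

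where $(z;q)_m=\prod_{t=0}^{m-1}(1-zq^t)$. They vanish unless $1\le i\le (n+1)/2$, and are determined by $a_{1,1}=1$ and

$$a_{n,i}=[i]_q\,a_{n-1,i}+(1+q^{i-1})q^{i-1}[n+2-2i]_q\,a_{n-1,i-1}.\tag{3}$$

A tree interpretation of them was recently given in [DWY].

**Theorem 2.** For $n\ge1$,

$$\sum_{\pi\in\mathfrak S_n}x^{\operatorname{des}\pi}q^{\operatorname{maj}\pi}=\sum_{T\in\mathrm{SYT}(n)}q^{n(\lambda)}G_T(q)\,x^{\ell(T)},\tag{4}$$

$$\sum_{\pi\in\mathfrak S_{(2,\dots,2)}}x^{\operatorname{des}\pi}q^{n(n-1)-\operatorname{maj}\pi}=\sum_{T\in\mathrm{SYT}(n)}x^{n+1-\ell(T)}q^{n(\lambda)+\iota(T)}\prod_i[\lambda_i]_q!\prod_v[g_T(v)]_{q^{j_v}},\tag{5}$$

$$a_{n+1,i}(q)=q^{\binom i2}(-q;q)_{i-1}\sum_{\lambda(T)=(2^{i-1},1^{n+2-2i})}G_T(q).\tag{6}$$

At $q=1$, formulas (4) and (5) give (1), using the symmetry of $A_n$. Formula (6) gives Han and Ma's theorems on André polynomials and $\gamma$-coefficients.

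### The converse

Call a function on all standard tableaux a *local weight* if it has the form

$$W(T)=h(\lambda(T))\;p^{\iota(T)}\prod_v\gamma_{j_v}(g_T(v)),$$

where $h(\lambda)$, $p$ and $\gamma_j(g)$ are **arbitrary** positive numbers. The weights in (1), (4) and (5) are local for $q>0$. So are those in (2) when all the $c_i$ are positive.

Let $F(T)$ be the set of entries in the first column. With indeterminates $y_v$, put

$$P_{n,\ell}=\sum_{T\in\mathrm{SYT}(n),\ \ell(T)=\ell}W(T)\prod_{v\in F(T)}y_v.$$

Call $W$ *Eulerian* if there are real numbers $\xi(n,\ell)$ and $\eta(n,\ell)$ such that

$$P_{n+1,\ell}=\xi(n,\ell)P_{n,\ell}+\eta(n,\ell-1)\,y_{n+1}P_{n,\ell-1}\qquad(n\ge1).$$

Nothing is assumed about the form of $\xi$ and $\eta$. The markers $y_v$ are what keep the condition from being vacuous.

Call two weights *equivalent* if their ratio depends only on $n$ and $F(T)$. For $q>0$, $\beta\ge0$ and $\alpha+\beta>0$, define the local weights

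$$W_{q,\alpha,\beta}(T)=q^{\alpha n(\lambda)+\beta\iota(T)}\prod_{v\notin F(T)}\big[(\alpha+\beta(j_v-1))\,g_T(v)\big]_q,$$

$$W^*_q(T)=q^{-E(T)}W_{q,0,1}(T),\qquad E(T)=\sum_{j_v=2}g_T(v)+\lambda_2'\sum_{j\ge3}\lambda'_j+3\binom{\lambda_2'}2.$$

The first family has two essential parameters, because $(q,t\alpha,t\beta)$ and $(q^t,\alpha,\beta)$ give equivalent weights.

**Theorem 3.** A local weight is Eulerian if and only if it is equivalent to some $W_{q,\alpha,\beta}$ or some $W^*_q$. An Eulerian local weight with $p=1$ is equivalent to some $W_{q,1,0}$ or some $W_{1,\alpha,\beta}$.

Up to equivalence, Han and Ma's weights in (1) are $W_{1,1,0}$ and $W_{1,1,1}$. The weight in Theorem 1 for $\mathbf k=(k,\dots,k)$ is equivalent to $W_{q,1,k-1}$. Note that the $q$-integers are a conclusion of Theorem 3, not a hypothesis.

The special case $p=1$, $\gamma_j(g)=g$, with $h$ multiplicative over rows, is essentially Gnedin and Pitman's characterization of Gibbs partitions [GP].

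### Two further extensions

Let $B$ be a Ferrers board with column heights $b_1\le\dots\le b_n\le n$. Its Garsia–Remmel $q$-hit numbers [GR, H] are determined by

$$\prod_{v=1}^n[x+b_v-v+1]_q=\sum_{k=0}^n\mathrm{hit}_k(B;q)\begin{bmatrix}x+k\\ n\end{bmatrix}_q.$$

Assume that $b_v<v$ for all $v$. Section 4 reduces every board to this case.

A *$B$-tableau* is a standard tableau in which the left neighbour of each entry $v$, if there is one, is at most $b_v$. A row of $T_{<v}$ is *open* if its last entry is at most $b_v$. Let $r_v^B$ count the open rows above $v$. Let $g_v^B$ count the open rows of length $j_v-1$ if $j_v\ge2$, and put $g_v^B=v-r_v^B$ if $j_v=1$.

**Theorem 4.** We have $\mathrm{hit}_k(B;q)=\sum_T\prod_vq^{r^B_v}[g^B_v]_q$, summed over the $B$-tableaux of size $n$ with $n-k$ rows.

The staircase $b_v=v-1$ gives the right side of (4). The weight is that of Basu and Bhattacharya [BB], multiplied by a new first-column factor. Grouping by shape refines the $q$-hit numbers by partitions, with coefficients in $\mathbb N[q]$. This answers the enumerative form of the question in [KLY]. I do not claim that these polynomials are coefficients of the chromatic quasisymmetric function in some basis.

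Finally, define

$$\mathcal Sf=\sum_{w\in\mathfrak S_{n+1}}w\Big(f\prod_{1\le i<j\le n+1}\frac{x_i-qx_j}{x_i-x_j}\Big).$$

Then $R_\lambda=\mathcal Sx^\lambda$ is the unnormalized Hall–Littlewood polynomial [M, III.1].

**Theorem 5.** We have
$$\mathcal S\prod_{v=1}^n(x_1+\dots+x_v)=\sum_{T\in\mathrm{SYT}(n)}G_T(q)\,R_{\lambda(T)}.$$
The case $q=1$ implies (2).

## 2. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Let $\pi^{(v)}$ be the restriction of $\pi\in\mathfrak S_{\mathbf k}$ to the letters $\le K_v$. It is obtained from $\pi^{(v-1)}$ by inserting $K_{v-1}+1$ into any of the $K_{v-1}+1$ gaps and then appending $K_{v-1}+2,\dots,K_v$. Appending changes neither des nor maj.

A word with $\operatorname{des}=d$ has $d$ *descent gaps*, namely the gaps following its descents. For the empty word we set $d=1$ and regard its only gap as a descent gap. Inserting a new largest letter preserves des in a descent gap, and raises it by one in any other gap.

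The same holds for inserting the block $v^{k_v}$ into a Stirling permutation. At each step, match the descent gaps from left to right, and likewise the other gaps. This gives the bijection announced in the introduction.

We now use Carlitz's labelling [C]. In a permutation of length $K$, label the descent gaps $0,\dots,d-1$ from right to left, and the other gaps $d,\dots,K$ from left to right. Inserting a new largest letter raises maj by the label of the gap. To see this, suppose the gap follows position $i$ and has $t$ non-final descents to its right. The increase is $0$ for the final gap, $t+1$ for any other descent gap, and $i+1+t$ otherwise. These are the labels.

Set

$$e_v=K_{v-1}-\big(\operatorname{maj}\pi^{(v)}-\operatorname{maj}\pi^{(v-1)}\big).$$

Then $\pi\mapsto(e_1,\dots,e_n)$ is a bijection onto $\prod_v\{0,\dots,K_{v-1}\}$, and $\sum_v e_v=M-\operatorname{maj}\pi$. Step $v$ preserves des exactly when

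$$e_v\ge K_{v-1}+1-\operatorname{des}\pi^{(v-1)}.\tag{7}$$

Suppose $T_{<v}$ has been built and has $\ell$ rows. Its total capacity is $s=K_{v-1}+1-(v-\ell)$. The entry $v$ can be added to the highest row of any given length, or it can start a new row. Read from top to bottom, the intervals $[r_v,r_v+g_v)$ for these choices tile $[0,K_{v-1}+1)$. The interval for the new row is $[s,K_{v-1}+1)$.

Place $v$ in the box whose interval contains $e_v$. This defines $\tau$.

Assume inductively that $\operatorname{des}\pi^{(v-1)}=v-\ell$. By (7), $v$ starts a new row exactly when step $v$ preserves des. Hence $\operatorname{des}\pi^{(v)}=v+1-\ell(T_{<v+1})$.

Finally, $\tau(\pi)=T$ if and only if $r_v\le e_v<r_v+g_v$ for all $v$. These intervals are nonempty, so $\tau$ is surjective. Summing $q^{\sum e_v}$ over them gives the product formula. ∎

**Proof of Theorem 2.** Take $\mathbf k=(k,\dots,k)$. Then

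$$\sum_vr_v=n(\lambda)+(k-1)\iota(T),\qquad g_v=\big(1+(k-1)(j_v-1)\big)g_T(v).$$

For $k=2$, the identity $[jg]_q=[j]_q[g]_{q^j}$ gives (5). For $k=1$, complement the letters of $\pi$. This replaces $(\operatorname{des},\operatorname{maj})$ by $\big(n+1-\operatorname{des},\binom n2-\operatorname{maj}\big)$ and gives (4).

Let $\sigma_{n,i}$ be the sum in (6), with $\sigma_{0,1}=1$. If $n$ lies in the first column, then $g_T(n)=i$. If it lies in the second, then $g_T(n)=n+3-2i$. Therefore

$$\sigma_{n,i}=[i]_q\,\sigma_{n-1,i}+[n+3-2i]_q\,\sigma_{n-1,i-1}.$$

Multiplying by $q^{\binom i2}(-q;q)_{i-1}$ gives the recurrence (3) for $a_{n+1,i}$. ∎

## 3. Proof of Theorem 3

For a shape $\lambda$, write $\ell_j=\lambda_j'$ and $s_j=\ell_j+\ell_{j+1}+\cdots$, and put $\ell_0=|\lambda|+1$. Let $\lambda+\epsilon_j$ denote $\lambda$ with a box added in column $j$. We have

$$\iota(T)=\#\{u<v:j_u>j_v\}+\sum_{(i,j)\in\lambda}(i-1)j.$$

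We absorb the contribution of the last sum into $h$. By a further change of $h$, we may assume that $\gamma_j(1)=1$. Adding a new largest entry in column $j$ to a tableau of shape $\lambda$ then multiplies $W$ by

$$w_j(\lambda)=\gamma_j(\ell_{j-1}-\ell_j)\,p^{s_{j+1}}\frac{h(\lambda+\epsilon_j)}{h(\lambda)}.$$

We put $\gamma_j(0)=0$, so that terms for boxes that cannot be added are zero.

### Step 1. A criterion

*$W$ is Eulerian if and only if $w_1(\lambda)$ and $\sum_{j\ge2}w_j(\lambda)$ depend only on $|\lambda|$ and $\ell_1$.*

Sufficiency is clear. For necessity, fix $n$ and $\ell$. Let $\phi$ be either $w_1-\eta(n,\ell)$ or $\sum_{j\ge2}w_j-\xi(n,\ell)$. Comparing monomials in the $y_v$ gives, for every set $F$ of size $\ell$,

$$\sum_{T\in\mathrm{SYT}(n),\ F(T)=F}W(T)\,\phi(\lambda(T))=0.$$

Given $\lambda\vdash n$ with $\ell$ rows, take $F=\{1,\ \lambda_1+1,\ \dots,\ \lambda_1+\dots+\lambda_{\ell-1}+1\}$. If $F(T)=F$, then all entries $\le\lambda_1+\dots+\lambda_i$ lie in the first $i$ rows. So $\lambda(T)$ dominates $\lambda$. The shape $\lambda$ itself occurs, by filling it row by row. Downward induction in dominance order now gives $\phi(\lambda)=0$.

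### Step 2. The model weights

Put $d_j=\alpha+\beta(j-1)$ and $\rho_j=d_j\ell_j+\beta s_j$. Then $\rho_{j-1}=d_j\ell_{j-1}+\beta s_j$ for $j\ge2$. For $W_{q,\alpha,\beta}$ we have $w_1=q^{\rho_1}$, and for $j\ge2$,

$$w_j=q^{\rho_j}[\rho_{j-1}-\rho_j]_q=[\rho_{j-1}]_q-[\rho_j]_q.$$

Hence

$$\sum_{i\ge j}w_i=[d_j\ell_{j-1}+\beta s_j]_q,\qquad\sum_{i>j}w_i=[d_j\ell_j+\beta s_j]_q\qquad(j\ge2).\tag{8}$$

Adding a box in column $1$, in column $2$, or in a later column raises $E$ by $0$, by $|\lambda|+\ell_2$, or by $\ell_2$, respectively. So for $W_q^*$ we have $w_1=q^{|\lambda|}$ and $w_2=q^{-\ell_1}[\ell_1-\ell_2]_q$. The later $w_j$ are those of $W_{q,0,1}$ multiplied by $q^{-\ell_2}$. Hence

$$\sum_{i\ge2}w_i=q^{-\ell_1}[\ell_1+s_2]_q,\qquad\sum_{i>2}w_i=q^{-\ell_2}[\ell_2+s_2]_q.\tag{9}$$

By Step 1, all the models are Eulerian.

Suppose a local weight $W$ is equivalent to a model $W'$. Then $w_j/w'_j$ depends only on $n$, on $F(T)$, and on whether $j=1$. Every shape with $\ell$ rows has a tableau with $F(T)=\{1,\dots,\ell\}$. So $W$ is Eulerian by Step 1. This proves the "if" part.

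From now on, $W$ is any Eulerian local weight.

### Step 3. Removing columns

We construct positive functions $H_1=h,H_2,H_3,\dots$ on partitions such that

$$A_j(\nu)=p^{|\nu|-\ell(\nu)}\frac{H_j(\nu+\epsilon_1)}{H_j(\nu)},$$

$$B_j(\nu)=\sum_{i\ge2}\gamma_{j+i-1}(\nu'_{i-1}-\nu'_i)\,p^{\nu'_{i+1}+\nu'_{i+2}+\cdots}\frac{H_j(\nu+\epsilon_i)}{H_j(\nu)}$$

depend only on $s=|\nu|$ and $\ell=\ell(\nu)$. We then write them as $A_j(s,\ell)$ and $B_j(s,\ell)$. For $j=1$ this property is Step 1.

Given $H_j$, define for $r\ge0$ and $L\ge1$

$$V_j(r,L)=\prod_{i=1}^{L-1}p^{-r}A_j(r+i,i).$$

Let $\nu$ have $L\ge1$ rows. Let $\mu$ be $\nu$ with its first column removed, and put $r=|\mu|$. Adding a part $1$ to $\nu$ leaves $\mu$ unchanged, and multiplies $H_j(\nu)$ and $V_j(r,L)$ by the same factor. So

$$H_j(\nu)=V_j(r,L)\,H_{j+1}(\mu)\tag{10}$$

defines a positive function $H_{j+1}$. Substituting into $B_j$ gives

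$$B_j(r+L,L)=\frac{V_j(r+1,L)}{V_j(r,L)}\Big(\gamma_{j+1}(L-\ell(\mu))A_{j+1}(\mu)+B_{j+1}(\mu)\Big).\tag{11}$$

The expression in large parentheses is therefore a positive function $f_{j+1}(r,L)$ of $r$ and $L$ alone. For $\mu\ne\varnothing$, take $L=\ell(\mu)$ and then $L=\ell(\mu)+1$. This shows that $B_{j+1}(\mu)$ and $A_{j+1}(\mu)$ depend only on $|\mu|$ and $\ell(\mu)$, which completes the construction.

Set $f_j(0,0)=0$. Let $j\ge2$ and $\ell_{j-1}\ge1$. By (10), $h(\lambda)$ equals $\prod_{i<j}V_i(s_{i+1},\ell_i)$ times the value of $H_j$ on columns $j,j+1,\dots$ of $\lambda$. The product of the $V_i$ changes by the same factor whichever of those columns receives a box. Therefore

$$\frac{\sum_{i>j}w_i(\lambda)}{\sum_{i\ge j}w_i(\lambda)}=\frac{f_j(s_j,\ell_j)}{f_j(s_j,\ell_{j-1})}.\tag{12}$$

These ratios determine $w_j/\sum_{i\ge2}w_i$ for all $j\ge2$. By Step 1, two Eulerian local weights with the same ratios are equivalent.

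Write $\propto$ for equality up to a nonzero factor independent of $L$. By (8), (9) and (12), it suffices to prove one of the following for admissible parameters:

- **(A)** $f_j(s,L)\propto[d_jL+\beta s]_q$ for all $j\ge2$.
- **(B)** $f_2(s,L)\propto q^{-L}[L+s]_q$, and $f_j(s,L)\propto[(j-1)L+s]_q$ for all $j\ge3$.

### Step 4. The $q$-integers are forced

Let $j\ge2$. For $1\le\ell\le\min(s,L)$, and also for $s=\ell=0$,

$$f_j(s,L)=\gamma_j(L-\ell)A_j(s,\ell)+B_j(s,\ell).\tag{13}$$

Compute $f_j(2,m+2)-f_j(2,2)$ first with $\ell=1$ and then with $\ell=2$. This gives

$$(\gamma_j(m+1)-1)A_j(2,1)=\gamma_j(m)A_j(2,2).$$

Hence $\gamma_j(m)=[m]_{q_j}$, where $q_j=A_j(2,2)/A_j(2,1)>0$.

By (13) with $\ell=\min(1,s)$, we can write

$$f_j(s,L)=a_j(s)\big([L]_{q_j}+z_j(s)\big),\qquad a_j(s)>0,\quad z_j(0)=0.$$

Taking differences in $L$ in (13) gives $A_j(s,\ell)=a_j(s)q_j^{\ell}$. It follows that

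$$\frac{V_j(r+1,L)}{V_j(r,L)}=p^{1-L}\frac{a_j(r+L)}{a_j(r+1)}.$$

Since $B_j(r+L,L)=f_j(r+L,L)$, equation (11) becomes

$$p^L\big([L]_{q_j}+z_j(r+L)\big)=\kappa_j(r)\big([L]_{q_{j+1}}+z_{j+1}(r)\big)\qquad(r\ge0,\ L\ge1),\tag{14}$$

where $\kappa_j(r)=p\,a_{j+1}(r)/a_j(r+1)>0$.

### Step 5. Consequences of (14)

When $j$ is fixed, write $u=q_j$ and $Q=q_{j+1}$. Put $t_j=\kappa_j(0)$. Setting $r=0$ gives

$$z_j(s)=t_j\,p^{-s}[s]_Q-[s]_u\qquad(s\ge0).\tag{15}$$

Divide (14) at $(r,L+1)$ by $p$, and subtract (14) at $(r+1,L)$. The result is $(pu)^L=C[L]_Q+C'$ for all $L\ge1$, where

$$C=\frac Qp\kappa_j(r)-\kappa_j(r+1),\qquad C'=\frac{\kappa_j(r)}p\big(1+z_{j+1}(r)\big)-\kappa_j(r+1)z_{j+1}(r+1).$$

Taking differences in $L$ gives $(pu-1)(pu)^L=CQ^L$. So $pu=Q$ or $pu=1$. In either case $C=pu-1$ and $C'=1$.

By (14) with $L=1$, the first term of $C'$ equals $1+z_j(r+1)$. Hence

$$z_j(s)=\kappa_j(s)\,z_{j+1}(s)\qquad(s\ge0).\tag{16}$$

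The equation $C=pu-1$ leaves two kinds of index $j\ge2$:

- *Regular:* $Q=pu$, and $\kappa_j(r+1)=u\kappa_j(r)+1-pu$. If $u\ne1$, then $\kappa_j(s)$ is $\frac{1-pu}{1-u}$ plus a multiple of $u^s$.
- *Irregular:* $u=1/p$, $Q\ne1$, and $\kappa_j(s)=t_j(Q/p)^s$.

### Step 6. If $j$ is irregular, then $p\ne1$ and $q_{j+1}=p^2$

By (15) and (16),

$$z_{j+1}(s)=Q^{-s}[s]_Q-\frac p{t_j}Q^{-s}[s]_p.$$

Compare this with (15) for $j+1$. Writing $Q'=q_{j+2}$, we obtain

$$(1+Q)\,Q^{-s}[s]_{Q^2}=\frac p{t_j}\,Q^{-s}[s]_p+t_{j+1}\,p^{-s}[s]_{Q'}.\tag{17}$$

For $a,b>0$, the number $a^{s-1}[s]_b/s$ is the $(s-1)$st moment of the uniform probability measure on the segment with endpoints $a$ and $ab$. This measure is a point mass if $b=1$. Compactly supported measures are determined by their moments.

So (17) says that the uniform measure on $I_0$ is a combination, with positive coefficients, of the uniform measures on $I_1$ and $I_2$. The endpoints of these segments are

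$$I_0:\ 1/Q,\ Q;\qquad I_1:\ 1/Q,\ p/Q;\qquad I_2:\ 1/p,\ Q'/p.$$

Since $Q\ne1$, there are no atoms, so $p\ne1$. Both $p/Q$ and $1/p$ lie in $I_0$, so $p=Q^\theta$ with $0<\theta\le1$.

Thus $p/Q$ is an interior point of $I_0$. The jump in density there must cancel, so $p/Q$ is also an endpoint of $I_2$. Since $I_2$ covers $I_0\setminus I_1$, its other endpoint is $Q$. As $1/p\ne Q$, we get $1/p=p/Q$, that is, $Q=p^2$.

No positive power of $p$ equals $1/p$. By induction, all indices after $j$ are therefore regular. In particular, at most one index is irregular.

### Step 7. The case $p=1$

By Step 6, all indices are regular, so all the $q_j$ equal one number $u$. Put $\theta_j=t_j-1>-1$. Then $z_j(s)=\theta_j[s]_u$ and $\kappa_j(s)=1+\theta_ju^s$. Equation (16) reads

$$\theta_j=(1+\theta_ju^s)\,\theta_{j+1}\qquad(s\ge1).$$

If $u\ne1$, this forces $\theta_j=0$ for all $j$. Then (A) holds with $(q,\alpha,\beta)=(u,1,0)$.

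If $u=1$, put $\beta=\theta_2$ and $\alpha=1-\beta$. Induction gives $d_j>0$ and $\theta_j=\beta/d_j$ for all $j\ge2$. Hence $\beta\ge0$, and (A) holds with $q=1$.

This also proves the last sentence of the theorem.

### Step 8. The case $p\ne1$

Call $j$ *standard* if $q_j\ne1$ and $z_j(s)=(p^{-s}-1)/(1-q_j)$. For such $j$,

$$f_j(s,L)=a_j(s)\,p^{-s}\,\frac{1-p^sq_j^L}{1-q_j}.\tag{18}$$

We repeatedly use the linear independence of exponentials with distinct bases.

*All large indices are standard.* For large $j$, both $j$ and $j+1$ are regular, and the six numbers $1,\ 1/p,\ u,\ pu,\ u/p,\ pu^2$ are distinct. By (15), $z_j$ is a combination of $1,p^{-s},u^s$. Likewise $z_{j+1}$ is a combination of $1,p^{-s},(pu)^s$. Its constant term is $-1/(1-pu)$, and its coefficient of $p^{-s}$ is nonzero.

In (16), the coefficient of $(u/p)^s$ shows that $\kappa_j$ is constant. The coefficient of $(pu)^s$ then shows that $z_{j+1}$ has no such term. Since $z_{j+1}(0)=0$, the index $j+1$ is standard.

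*If $j$ is regular and $j+1$ is standard, then $j$ is standard.* Here $pu\ne1$, and (14) reads

$$[L]_u+z_j(r+L)=\kappa_j(r)\frac{p^{-r-L}-u^L}{1-pu}.$$

For $s\ge2$, subtract the case $(r,L)=(1,s-1)$ from the case $(0,s)$:

$$(1-pu)u^{s-1}=\big(t_j-\kappa_j(1)\big)p^{-s}+\big(\kappa_j(1)-ut_j\big)u^{s-1}.$$

So $\kappa_j(1)=t_j$ and $t_j(1-u)=1-pu$. In particular $u\ne1$, and (15) shows that $j$ is standard.

*Suppose all indices are regular.* Then all are standard. Put $q=p$ and $\beta=1$, and define $\alpha$ by $q_2=p^{\alpha+1}$. Then $q_j=p^{d_j}$. By (18), $f_j(s,L)$ is a positive multiple of $[d_jL+s]_p/[d_j]_p$. Positivity of $f_2(s,1)$ for large $s$ gives $\alpha+1>0$. So (A) holds.

*Suppose $j$ is irregular.* Then all later indices are standard, and $q_{j+1}=p^2$. By (16), $z_j(s)=t_j[s]_p/(1+p)$. Comparing with (15) at $s=1$ gives $t_j=p(1+p)$. Thus $z_j(s)=p[s]_p$.

If $j>2$, then $j-1$ is regular and $q_{j-1}=p^{-2}$. So $\kappa_{j-1}(s)$ is a nonzero constant plus a multiple of $p^{-2s}$. By (16), $z_{j-1}$ then has a nonzero term in $p^s$. But (15) shows that it is a combination of $1,p^{-s},p^{-2s}$, a contradiction.

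Hence $j=2$, and

$$f_2(s,L)\propto[L]_{1/p}+p[s]_p=p^{1-L}[L+s]_p.$$

Also $q_i=p^{i-1}$ for $i\ge3$. With (18), this gives (B) for $q=p$. ∎

Positivity is part of the hypothesis of Theorem 3. Weights supported on a bounded number of columns, such as the one in (6), are not classified here.

## 4. Proofs of Theorems 4 and 5

**Proof of Theorem 4.** Put $a_v=v-1-b_v$. Let $U$ be a $B$-tableau with $v-1$ entries and $\ell$ rows. Every entry $u$ with $b_v<u<v$ ends its row, since a right neighbour $u'$ would force $u\le b_{u'}\le b_v$. So exactly $r=\ell-a_v$ rows are open.

Columns increase, so if some row of a given length is open, then the highest row of that length is open. Thus $v$ can be added in column $j\ge2$ exactly when some row of length $j-1$ is open.

The intervals $[r^B_v,r^B_v+g^B_v)$ for these choices tile $[0,r)$. Their weights therefore sum to $[r]_q$, as in [BB]. Starting a new row has weight $q^r[v-r]_q$.

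Direct expansion shows that $[y+r]_q[v]_q=[r]_q[y+v]_q+q^r[v-r]_q[y]_q$. With $y=x-\ell$, this gives

$$[x-a_v]_q\begin{bmatrix}x+v-1-\ell\\v-1\end{bmatrix}_q=[r]_q\begin{bmatrix}x+v-\ell\\v\end{bmatrix}_q+q^r[v-r]_q\begin{bmatrix}x+v-\ell-1\\v\end{bmatrix}_q.$$

By induction on $v$,

$$\prod_{v=1}^n[x-a_v]_q=\sum_T\Big(\prod_vq^{r_v^B}[g_v^B]_q\Big)\begin{bmatrix}x+n-\ell(T)\\n\end{bmatrix}_q,$$

which is the theorem. ∎

**Arbitrary Ferrers boards.** Let $0\le b_1\le\dots\le b_n\le n$. Put $\delta_v=b_v-v+1$ and $m=\max_v\delta_v\ge0$. Read cyclically, the sequence $\delta$ drops by at most one at each step, so its values form an interval of integers.

Sort the numbers $m-\delta_v$ as $0=a_1\le\dots\le a_n$. Then $b'_v=v-1-a_v$ defines a Ferrers board $B'$ with $b'_v<v$, and

$$\prod_v[x+\delta_v]_q=\prod_v[x+m-a_v]_q.$$

In a $B'$-tableau, the entries $b'_n+1,\dots,n$ lie in distinct rows. Since $\delta_n\le1$, there are at least $a_n+1\ge m$ rows. Hence $\mathrm{hit}_k(B;q)=\mathrm{hit}_{k-m}(B';q)$, where the right side is zero for $k<m$.

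**Proof of Theorem 5.** Suppose $f$ is symmetric in $x_i$ and $x_{i+1}$. Then $(x_{i+1}-qx_i)f$, multiplied by the kernel in the definition of $\mathcal S$, is antisymmetric in those two variables. Hence

$$\mathcal S(x_{i+1}f)=q\,\mathcal S(x_if).\tag{19}$$

Put $\Pi_v=\prod_{u=v+1}^n(x_1+\dots+x_u)$, which is symmetric in $x_1,\dots,x_v$. We prove by induction on $v$ that

$$\mathcal S\Pi_0=\sum_{T\in\mathrm{SYT}(v)}G_T(q)\,\mathcal S\big(x^{\lambda(T)}\Pi_v\big).$$

The case $v=0$ is trivial. For the inductive step, use $\Pi_{v-1}=(x_1+\dots+x_v)\Pi_v$, and pad $\lambda\vdash v-1$ with zeros to $v$ parts. Let $\lambda_i=\dots=\lambda_{i+g-1}$ be a maximal block of equal parts. By (19),

$$\mathcal S\big((x_i+\dots+x_{i+g-1})x^\lambda\Pi_v\big)=[g]_q\,\mathcal S\big(x_ix^\lambda\Pi_v\big).$$

Here $g$ is the g-index of $v$ when $v$ is added to row $i$. This includes the block of zeros, whose size is $v-\ell(\lambda)$. Summing over blocks completes the induction, and $v=n$ gives the identity.

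Now let $q=1$, and apply the linear map $x_1^{m_1}\cdots x_{n+1}^{m_{n+1}}\mapsto c_{m_1}\cdots c_{m_{n+1}}$. By the Leibniz rule, it sends $\Pi_0$ to $(cD)^nc$; this is the umbral formula of [BLR]. The map is invariant under permuting the variables. So the identity becomes $(n+1)!$ times (2). ∎
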